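\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lv}[1]{\langle #1\rangle}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Ent}{H}
\DeclareMathOperator{\Inf}{I}

\begin{document}

\title{A characterization of point sets that are Ramsey\\ for colorings of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
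A finite planar set $Q$ in general position is \emph{$(k,2)$-Ramsey} if some finite point set contains, for every $k$-coloring of its pairs, a subset with the order type of $Q$ whose pairs all have one color. Ne\v{s}et\v{r}il and Valtr found sets that are not $(2,2)$-Ramsey. Balko, Kyn\v{c}l, Langerman, and Pilz proved that decomposable sets are $(k,2)$-Ramsey for every $k$ and raised the problem of finding a characterization.

We determine all point sets that are $(k,2)$-Ramsey for every $k$. They are exactly the sets whose order type can be realized, for all large $t$, with $x$-coordinates $f_1(t),\dots,f_n(t)$, where the $f_i$ are real polynomials any two of which have coefficients $0$ and $1$ at the highest power where they differ. This condition is decidable. It holds for $n^{(3+o(1))n}$ order types of size $n$, while fewer than $4^n$ order types are decomposable.
\end{abstract}

%=====================================================================
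\section{Introduction}

This paper is about the order types that appear monochromatically in every edge-coloring of a suitable complete geometric graph.

By a \emph{point set} we mean a finite subset of the plane with no three points on a line and with distinct $x$-coordinates. Two point sets \emph{have the same order type} if some bijection between them preserves the orientation of every ordered triple. We write $[n]=\{1,\dots,n\}$, and $\binom{X}{p}$ stands for the set of $p$-element subsets of $X$. A \emph{$k$-coloring} is a map to $[k]$. Given a coloring of $\binom Xp$, we call $Y\subseteq X$ \emph{monochromatic} if the coloring is constant on $\binom Yp$.

A point set $Q$ is \emph{$(k,p)$-Ramsey} if there is a point set $P$ in which every $k$-coloring of $\binom Pp$ has a monochromatic subset with the same order type as $Q$. We call $Q$ simply \emph{Ramsey} if it is $(k,2)$-Ramsey for every $k$.

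\subsection{Earlier results}

The cases $p\neq2$ are understood. Every point set is $(k,1)$-Ramsey by a theorem of Ne\v{s}et\v{r}il and Valtr~\cite{NV94}. For $k\ge2$ and $p\ge3$, a set of more than $p$ points is $(k,p)$-Ramsey exactly when it is in convex position, as shown by Balko, Kyn\v{c}l, Langerman, and Pilz~\cite{BKLP}.

For $p=2$, Ne\v{s}et\v{r}il and Valtr~\cite{NV94,NV98} constructed sets that are not $(2,2)$-Ramsey, and they proved that four points in nonconvex position form a Ramsey set. The strongest positive result that we know of concerns decomposable sets. A point set is \emph{decomposable} if it is a single point, or if a vertical line splits it into a decomposable left part $P_1$ and a decomposable right part $P_2$ so that $P_2$ lies above all lines spanned by $P_1$ and $P_1$ lies below all lines spanned by $P_2$. The main theorem of~\cite{BKLP} states that all decomposable sets are Ramsey. Its authors left the characterization of $(k,2)$-Ramsey sets open, and they asked whether any $(2,2)$-Ramsey set fails to be decomposable.

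%=====================================================================
\section{Our results}

Let $Q$ be a set of $n$ points. A tuple of reals $x_1<\dots<x_n$ is a \emph{shadow} of $Q$ if there are reals $y_1,\dots,y_n$ such that $\{(x_i,y_i):i\in[n]\}$ has the same order type as $Q$.

A sequence $f_1,\dots,f_n$ of distinct real polynomials in $t$ is \emph{binary} if, for all $i<j$ and $m=\deg(f_j-f_i)$, the coefficient of $t^m$ is $0$ in $f_i$ and $1$ in $f_j$. Two examples are
\[1,\ t,\ t^2,\ \dots,\ t^{n-1}\qquad\text{and}\qquad 0,\ 1,\ t+5,\ t^2+\pi t,\ t^2+\pi t+1.\]
Our main result describes all Ramsey sets.

\begin{theorem}\label{thm-main}
A set $Q$ of $n$ points is $(k,2)$-Ramsey for every $k$ if and only if there is a binary sequence $f_1,\dots,f_n$ such that $(f_1(t),\dots,f_n(t))$ is a shadow of $Q$ for all sufficiently large $t$.
\end{theorem}

The first ingredient moves the problem to the line. It is exact for each number of colors.

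\begin{theorem}\label{thm-shadow}
For every $k$, a point set $Q$ is $(k,2)$-Ramsey if and only if every $k$-coloring of $\binom{\R}{2}$ has a monochromatic shadow of $Q$.
\end{theorem}

Every increasing $n$-tuple is a shadow of every decomposable set of size $n$: realize the two parts by induction and move the right part far up. So Theorem~\ref{thm-shadow} and Ramsey's theorem already give the main theorem of~\cite{BKLP}.

The second ingredient is an approximate Ramsey theorem on the line, and it takes most of the work.

\begin{theorem}\label{thm-line}
Let $f_1,\dots,f_n$ be a binary sequence and let $t_0>0$. For every finite coloring of $\binom{\Z}{2}$ there are reals $a$, $b>0$, $t\ge t_0$ and a monochromatic set of integers $x_1<\dots<x_n$ with $|x_i-a-bf_i(t)|\le b$ for every $i$.
\end{theorem}

The order type of a decomposable set is determined by the binary tree of its splittings, so fewer than $4^n$ order types of size $n$ are decomposable. The total number of order types of size $n$ is $n^{(3+o(1))n}$~\cite{Alon,GP}. Ramsey sets attain the same exponent, which in particular answers the question from~\cite{BKLP}.

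\begin{corollary}\label{cor-count}
The number of order types of Ramsey sets with $n$ points is $n^{(3+o(1))n}$.
\end{corollary}

Although Theorem~\ref{thm-main} does not bound the degrees of the polynomials, its condition can be tested.

\begin{corollary}\label{cor-decide}
There is an algorithm that decides whether a given order type is Ramsey.
\end{corollary}

Theorems~\ref{thm-shadow}, \ref{thm-line}, and~\ref{thm-main} are proved in Sections~\ref{sec-shadow}, \ref{sec-line}, and~\ref{sec-main}, in this order, and the corollaries in Section~\ref{sec-cor}. We do not obtain an explicit description for a single fixed $k$. This question is discussed in Section~\ref{sec-final}.

%=====================================================================
\section{Proof of Theorem~\ref{thm-shadow}}\label{sec-shadow}

If $P$ witnesses that $Q$ is $(k,2)$-Ramsey, then a $k$-coloring of $\binom\R2$ colors the pairs of $P$ through their $x$-coordinates, and a monochromatic copy of $Q$ projects to a monochromatic shadow.

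For the converse we use Gallai's theorem~\cite{GRS}: for every finite $\mathcal L\subset\R^2$, every finite coloring of $\R^2$ is constant on some set $\ell_0+\lambda\mathcal L$ with $\lambda>0$. We apply it in the two-dimensional space of affine functions $\R\to\R$.

By compactness, there is a finite $F\subset\R$ such that every $k$-coloring of $\binom F2$ has a monochromatic shadow. For each shadow $S\subseteq F$, fix a set $Q_S$ that projects to $S$ and has the order type of $Q$. Let $\mathcal L$ be the finite set of affine functions whose graphs contain two points of some $Q_S$.

Let $c$ be a $k$-coloring of $\binom{\R^2}{2}$. Every affine function $\ell$ defines a coloring $c_\ell$ of $\binom F2$ by
\[c_\ell(\{x,x'\})=c\bigl(\{(x,\ell(x)),(x',\ell(x'))\}\bigr).\]
There are only finitely many colorings of $\binom F2$. Hence there are $\ell_0$, $\lambda>0$, and $c^*$ with $c_{\ell_0+\lambda\ell}=c^*$ for all $\ell\in\mathcal L$. Take a shadow $S$ that is monochromatic in $c^*$. The map $(x,y)\mapsto(x,\ell_0(x)+\lambda y)$ preserves orientations and sends the graph of $\ell$ to the graph of $\ell_0+\lambda\ell$. Therefore the image of $Q_S$ is monochromatic in $c$.

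By compactness again, some finite subset of the plane contains a monochromatic copy of $Q$ under every $k$-coloring of its pairs. A small generic perturbation turns it into a point set and preserves all copies of $Q$.\qed

%=====================================================================
\section{Proof of Theorem~\ref{thm-line}}\label{sec-line}

Throughout this section, $c$ is a fixed $k$-coloring of $\binom\Z2$.

We first reduce the theorem to finding configurations in which the color of a pair does not change when its points move by much less than their distance. A regularity argument achieves this for pairs of one order of magnitude. The difficulty is that a point lies in pairs of several orders of magnitude, all governed by the same parameter $t$. We handle these one at a time in a limit space, using entropy and multiple recurrence.

\subsection{Stable colorings}

Fix a positive integer $N$ and a countable real closed field $\F\subset\R$. Let $K$ be the additive group of polynomials in a variable $\tau$ with coefficients in $\F$ and degree at most $N$. We order $K$ by the values at large arguments, we put $\deg0=-\infty$, and we write $[u]_m$ for the coefficient of $\tau^m$ in $u$.

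For $\beta,\lambda\in\F_{>0}$ let $\theta_{\beta,\lambda}u=\beta u(\lambda\tau)$. These maps form an abelian group $D$, and we identify $d\in\F_{>0}$ with $\theta_{d,1}$. The maps $u\mapsto h+\theta u$ with $h\in K$ and $\theta\in D$ form a group $\Gamma$, which preserves the order and the degrees of differences. Since $\Gamma$ is solvable, it is amenable: each of its continuous affine actions on a nonempty compact convex set of measures has a fixed point.

The \emph{level} of a pair $\{u,v\}\subset K$ is $\deg(v-u)$. An \emph{$m$-cluster} is a class of the equivalence relation $\deg(v-u)<m$. For $Y\subseteq K$, a coloring of $\binom Y2$ is \emph{stable} if, for every $m$, the color of a pair of level $m$ depends only on the two $m$-clusters that it meets.

\begin{proposition}\label{prop-stable}
For every finite $Y\subset K$ and $\eta>0$ there are reals $a$, $b>0$, $t>1/\eta$ and an increasing map $u\mapsto x_u$ from $Y$ to $\Z$ such that $|x_u-a-bu(t)|\le\eta b$ for all $u\in Y$ and the coloring $\{u,v\}\mapsto c(\{x_u,x_v\})$ is stable.
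\end{proposition}

To deduce Theorem~\ref{thm-line}, we use the polynomial van der Waerden theorem of Bergelson and Leibman~\cite{BL}: if $p_1,\dots,p_q\colon\Z\to\Z^r$ are polynomial maps vanishing at $0$, then every finite coloring of $\Z^r$ is constant on $\{h+p_i(\lambda):i\in[q]\}$ for some $h\in\Z^r$ and some integer $\lambda\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm-line}]
Let $M\ge1$ bound the degrees of the $f_i$ and let $\F$ contain their coefficients. By van der Waerden's theorem, choose $N$ so that every $k$-coloring of $\{0,\dots,N\}$ is constant on an arithmetic progression with $M+1$ terms.

Let $\mathcal R$ be the set of stable $k$-colorings of $\binom K2$ whose restriction to each finite $Y$ arises as in Proposition~\ref{prop-stable} for each $\eta>0$. It is closed in the product topology, and it is nonempty by the proposition and compactness. It is also $\Gamma$-invariant, because applying $h+\theta_{\beta,\lambda}$ only replaces $(a,b,t)$ by $(a+bh(t),b\beta,\lambda t)$.

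Call $\chi\in\mathcal R$ \emph{$m$-uniform} if the color of a pair $u<v$ of level $m$ depends only on $([u]_m,[v]_m)$. This property is closed and $\Gamma$-invariant. We claim that the orbit closure of any $\chi\in\mathcal R$ contains an $m$-uniform coloring.

Consider finitely many pairs of level $m$. By stability we may ignore terms of degree below $m$, so we write the pairs as $\{y+\alpha\tau^m,y+\alpha'\tau^m\}$, where $y$ has only terms of degree above $m$. Color each $h\in K$ by the list of the values $\chi(\{h+\alpha\tau^m,h+\alpha'\tau^m\})$ over all occurring $(\alpha,\alpha')$. The map $\theta=\theta_{\lambda^{-m},\lambda}$ fixes $\tau^m$, and
\[\theta y=\sum_{j>m}\lambda^{j-m}[y]_j\tau^j\]
is a polynomial in $\lambda$ that vanishes at $0$ and takes values in a finitely generated subgroup of $K$. Hence there are $h$ and $\lambda$ for which all the points $h+\theta y$ get the same list. Then $\chi\circ(h+\theta)$ is $m$-uniform on the given pairs, and the claim follows by compactness.

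Applying the claim for $m=0,\dots,N$ in turn, we obtain $\chi\in\mathcal R$ that is $m$-uniform for all $m$. Choose $\ell\ge0$ and $s\ge1$ so that the pairs $\{0,\tau^m\}$ with $m=\ell,\ell+s,\dots,\ell+Ms\le N$ have one color. The polynomials $\tau^\ell f_i(\tau^s)$ form a binary sequence in $K$, and their levels lie in this progression. So they form a monochromatic set in $\chi$. For small $\eta$, the definition of $\mathcal R$ now gives the required integers, with $bt^\ell$ and $t^s$ in the roles of $b$ and $t$.
\end{proof}

The rest of the section proves Proposition~\ref{prop-stable}. We use $\|\cdot\|$ for the total variation distance of distributions and $\E_\mu$ for expectation with respect to $\mu$.

\subsection{A regularity lemma}

For reals $x$ and $y$, let $W(x,y)\in\R^k$ be the standard basis vector indexed by the color of $\{\lfloor x\rfloor,\lfloor y\rfloor\}$, or the first basis vector if $\lfloor x\rfloor=\lfloor y\rfloor$. Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. For a bounded Borel function $F$ of $x\in\R$ and $\rho>0$, define the mean
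\[\M F=\lim_{q\to\mathcal U}\frac1{q4^q}\int_0^q\!\int_0^{4^q}F(x,2^\sigma)\,\mathrm dx\,\mathrm d\sigma .\]
It is invariant under the substitution $(x,\rho)\mapsto(x+h\rho,\lambda\rho)$ for any fixed $h\in\R$ and $\lambda>0$.

Put $\lv\rho=\lfloor\log_2\rho\rfloor$, and let $I_i(x,\rho)$ be the dyadic interval of length $2^{\lv\rho-i}$ that contains $x$. A \emph{model} $G$ consists of a finite alphabet $\Sigma$, a map $U\colon\Sigma^2\to\R^k$, and Borel maps $\omega_\rho\colon\R\to\Sigma$ for $\rho>0$ that depend only on $\lv\rho$. We write $G_\rho(x,y)=U(\omega_\rho(x),\omega_\rho(y))$. The model is \emph{stochastic} if all values of $U$ are probability vectors.

The \emph{cut norm} $\|F\|_{I\times J}$ of an $\R^k$-valued function $F$ is the supremum of $|\int_{A\times B}F_\kappa|/(|I||J|)$ over $\kappa\in[k]$ and Borel sets $A\subseteq I$, $B\subseteq J$. Let
\[\err^G_i(x,\rho)=\|W-G_\rho\|_{I_i(x,\rho)\times I_i(x+\rho,\rho)}.\]
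The next proof adapts the weak regularity argument of Frieze and Kannan~\cite{FK99}.

\begin{lemma}\label{lem-reg}
For every $\eps>0$ there is a stochastic model $G$ with $\limsup_{i\to\infty}\M\err_i^G\le\eps$.
\end{lemma}

\begin{proof}
Regard $W$ and the models as functions of $(x,\rho)$ by evaluating them at $(x,x+\rho)$. Taking products of alphabets shows that the models form a linear space. Choose $G$ so that $\M|W-G|^2$ is within $\eps^2$ of its infimum, where $|\cdot|$ is the Euclidean norm. Projecting the values of $U$ to the simplex of probability vectors does not increase this quantity, so we may assume that $G$ is stochastic. Comparing $G$ with $G+\lambda G'$ for $\lambda=\M[(W-G)\cdot G']$ gives
\[|\M[(W-G)\cdot G']|\le\eps\qquad\text{for every model $G'$ with $|G'|\le1$.}\]

Fix $i$. For each value of $\lv\rho$, consider the boxes $I_i(x,\rho)\times I_i(x+\rho,\rho)$. In each box choose a color $\kappa$, a sign, and a product $A\times B$ that attain the cut norm up to $2^{-i}$. Let $G'$ be the signed $\kappa$th basis vector on $A\times B$ and zero on the rest of the box. This is a model. Indeed, an interval is a side of only $O(2^i)$ boxes, so the letter of $x$ can record the index of its interval modulo $2^{i+2}$ and, for each of these boxes, the color, the sign, and whether $x$ lies in the chosen set.

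For fixed $\lv\rho$, the point $(x,y)=(x,x+\rho)$ has density proportional to $1/(y-x)$ in the strip $2^{\lv\rho}\le y-x<2^{\lv\rho+1}$. The boxes contained in the strip carry all but an $O(2^{-i})$ fraction of the mass, and on each of them the density is constant up to a factor $1+O(2^{-i})$. Hence $\M\err^G_i=\M[(W-G)\cdot G']+O(2^{-i})\le\eps+O(2^{-i})$.
\end{proof}

\begin{lemma}\label{lem-mart}
Fix a model and an integer $q\ge0$. Let $\Psi_i(x,\rho)$ be the distribution of $(\omega_{2^j\rho}(\xi))_{|j|\le q}$ for $\xi$ uniform in $I_i(x,\rho)$. Then $\M\|\Psi_i(x,\rho)-\Psi_i(x+h\rho,\rho)\|$ tends to $0$ as $(i,h)\to(\infty,0)$.
\end{lemma}

\begin{proof}
The probability vectors $\Psi_i$ form a martingale in $x$, so $\M|\Psi_i-\Psi_{i_0}|^2=\M|\Psi_i|^2-\M|\Psi_{i_0}|^2$ for $i\ge i_0$. The sequence $\M|\Psi_i|^2$ is thus increasing and bounded. Given $\delta>0$, we can therefore choose $i_0$ with $\M\|\Psi_i-\Psi_{i_0}\|\le\delta$ for all $i\ge i_0$. Moreover, $\Psi_{i_0}(x,\rho)=\Psi_{i_0}(x+h\rho,\rho)$ outside a set of mean $O(2^{i_0}|h|)$. By the invariance of $\M$, the mean in the statement is at most $2\delta+O(2^{i_0}|h|)$.
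\end{proof}

\subsection{The limit space}

Fix $\eps>0$ and a model $G$ from Lemma~\ref{lem-reg}. We now pass to a limit, in the manner of Furstenberg's correspondence principle.

A \emph{scale} is a positive monomial in $K$. Let $L$ be the set of scales, and let $\hat u\in L$ be the leading term of $u\in K_{>0}$. A \emph{profile} is a pair $\zeta=(\Phi,\e)$, where $\Phi$ is the distribution of a random element $(\sigma_s)_{s\in L}$ of $\Sigma^L$ and $\e\colon K_{>0}\to[0,1]$ is a function. For finite $\Lambda\subset L$, we denote the corresponding marginal of $\Phi$ by $\Phi^\Lambda$. The profiles form a compact metrizable space $Z$. For $\theta\in D$, the profile $\zeta^\theta$ consists of the distribution of $(\sigma_{\theta s})_{s\in L}$ and the function $u\mapsto\e(\theta u)$.

We write elements of $Z^K$ as $z=(z_y)_{y\in K}$ with $z_y=(\Phi_y,\e_y)$. An element $\gamma=h+\theta$ of $\Gamma$ acts on $Z^K$ by $(z^\gamma)_y=(z_{\gamma y})^\theta$.

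A \emph{frame} is a tuple $(a,b,t,w)$ with $a\in\R$, $b,t>0$, and $w\in2^\Z$. Let $I_y$ be the dyadic interval of length $w$ containing $a+by(t)$. The frame defines a point $z\in Z^K$ by
\begin{gather*}
\Phi_y=\text{the distribution of }(\omega_{bs(t)}(\xi))_{s\in L}\text{ for $\xi$ uniform in }I_y,\\
\e_y(u)=\|W-G_{b\hat u(t)}\|_{I_y\times I_{y+u}}.
\end{gather*}
For $\gamma=h+\theta_{\beta,\lambda}$, the point $z^\gamma$ is then defined by the frame $(a+bh(t),b\beta,\lambda t,w)$.

Let $X_0$ be the set of limits of points defined by frames with $w\ge1$, $t\to\infty$, and $w/b\to0$. For $p\ge1$, let $X_p$ consist of those $z\in X_0$ that satisfy
\begin{equation}\label{eq-smooth}
\Phi_y^\Lambda=\Phi_{y'}^\Lambda
\end{equation}
whenever the scales in the finite set $\Lambda$ have at most $p$ distinct degrees and all these degrees exceed $\deg(y-y')$. All the sets $X_p$ are closed and $\Gamma$-invariant. Under a $\Gamma$-invariant measure, all the profiles $z_y$ have the same $D$-invariant distribution, which we call the \emph{marginal} of the measure.

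\begin{lemma}\label{lem-start}
There is a $\Gamma$-invariant probability measure on $X_1$ whose marginal $\pi$ satisfies the following.
\begin{enumerate}[label=(\roman*)]
\item\label{it-err} $\E_\pi\,\e(u)\le2\eps$ for every $u\in K_{>0}$.
\item\label{it-cont} For every continuous $\psi\colon Z\to\R$, we have $\E_\pi|\psi(\zeta^d)-\psi(\zeta)|\to0$ as $d\to1$ in $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\in\mathbb N$ put $t=2^j$ and consider the frames $(x,\rho,t,2^{\lv\rho-j})$. Applying $\M$ to continuous functions of the points they define gives a probability measure $\mu_j$ on $Z^K$. Let $\mu_*$ be a subsequential limit of these measures. The frames with $w<1$ have mean zero, so $\mu_*$ is supported on $X_0$.

Given $y\in K$ and $u\in K_{>0}$, substitute $x'=x+\rho y(t)$ and $\rho'=\rho u(t)$, which preserves $\M$ when $j$ is large enough that $u(t)>0$. Then $I_y=I_i(x',\rho')$ and $I_{y+u}=I_i(x'+\rho',\rho')$. Here $i=j+\lv{\rho'}-\lv\rho$ takes at most two values for each $j$, and both tend to infinity with $j$. We use this substitution three times.

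First, let $u=\tau^m$, let $\Lambda$ consist of scales of degree $m$, and let $\deg(y-y')<m$. For a suitable $q$, the distributions $\Phi_y^\Lambda$ and $\Phi_{y'}^\Lambda$ arise from $\Psi_i(x',\rho')$ and $\Psi_i(x'+h\rho',\rho')$ by selecting the same coordinates, where $h=(y'-y)(t)/t^m\to0$. By Lemma~\ref{lem-mart}, $\mu_*$ is supported on $X_1$.

Second, $\e_y(u)=\err^G_i(x',\rho')$ unless $\lv{\rho\hat u(t)}\ne\lv{\rho'}$, and this exception has mean $o(1)$. Thus
\begin{equation}\label{eq-a}
\E_{\mu_*}\e_y(u)\le2\eps .
\end{equation}

Third, we compare $\e_y(u)$ with $\e_y(du)$. Let $G'$ be a model given by Lemma~\ref{lem-reg} for some $\eps'>0$, and put $I=I_y$, $J=I_{y+u}$, $J'=I_{y+du}$. Outside a set of mean at most $|\log_2d|+o(1)$, the four numbers $\lv{\rho v(t)}$ with $v\in\{u,\hat u,du,d\hat u\}$ coincide. There, omitting the subscript $\rho'$ of the models,
\[|\e_y(u)-\e_y(du)|\le\|W-G'\|_{I\times J}+\|W-G'\|_{I\times J'}+\bigl|\,\|G'-G\|_{I\times J}-\|G'-G\|_{I\times J'}\bigr| .\]
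Each of the first two terms contributes at most $2\eps'+o(1)$ to the mean. The function $G'-G$ depends only on the letters in the product of the two alphabets. So the last term is at most twice the distance between the distributions of these letters on $J$ and on $J'$, and Lemma~\ref{lem-mart} applies to it with $h=d-1$. The resulting bound on the limit does not depend on $y$ and $u$. As $\eps'$ is arbitrary,
\begin{equation}\label{eq-b}
\sup_{y,u}\E_{\mu_*}|\e_y(u)-\e_y(du)|\to0\quad\text{as }d\to1.
\end{equation}
Since $\omega_\rho$ depends only on $\lv\rho$, we also have, for all $y\in K$ and $s\in L$,
\begin{equation}\label{eq-c}
\E_{\mu_*}\Phi_y(\sigma_s\ne\sigma_{ds})\le|\log_2d|.
\end{equation}

The bounds \eqref{eq-a}--\eqref{eq-c} are uniform in $y$, $u$, and $s$. Hence they hold throughout the closed convex hull of the $\Gamma$-orbit of $\mu_*$, and by amenability this hull contains an invariant measure. Now \eqref{eq-a} gives~\ref{it-err}. The functions $\e(u)$ and $\Phi^\Lambda$ generate the topology of $Z$, so \eqref{eq-b} and~\eqref{eq-c} give~\ref{it-cont}.
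\end{proof}

\subsection{Adding one degree at a time}

We keep $\pi$ fixed and aim to pass from $X_p$ to $X_{p+1}$. The following lemma says that a single finite set of scales controls all dilations of $\Lambda$. Choosing a conditioning set that nearly minimizes entropy is a known device; compare Tao~\cite{Tao06} and Raghavendra and Tan~\cite{RT}.

\begin{lemma}\label{lem-pin}
Let $p\ge1$ and $\delta>0$. Let $\Lambda$ be a finite set of scales whose degrees form a set $S$ of size $p+1$. There are a finite $R\subset L$ and uniformly bounded continuous functions $g_d\colon Z\to[0,\infty)$, $d\in\F_{>0}$, such that $\E_\pi g_d\le2\delta$ and
\[\|\Phi_y^{d\Lambda}-\Phi_{y'}^{d\Lambda}\|\le\|\Phi_y^R-\Phi_{y'}^R\|+g_d(z_y)+g_d(z_{y'})\]
for all $d\in\F_{>0}$, all $z\in X_p$, and all $y,y'$ with $\deg(y-y')<\min S$.
\end{lemma}

\begin{proof}
For finite sets $A,B,C$ of scales, let $\Ent_\Phi(A\mid C)$ and $\Inf_\Phi(A;B\mid C)$ be the conditional entropy and the conditional mutual information of the corresponding coordinates under $\Phi$. If $A$ is disjoint from $B\cup C$ and $\Phi^{B\cup C}=\Theta^{B\cup C}$, then
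\begin{equation}\label{eq-glue}
\|\Phi^{A\cup B\cup C}-\Theta^{A\cup B\cup C}\|\le\|\Phi^{A\cup C}-\Theta^{A\cup C}\|+\sqrt{\Inf_\Phi(A;B\mid C)}+\sqrt{\Inf_\Theta(A;B\mid C)}.
\end{equation}
To see this, sample from $\Phi^{A\cup C}$ and then sample the $B$-coordinates conditionally on the $C$-coordinates alone. By Pinsker's inequality, the result is within $\sqrt{\Inf_\Phi(A;B\mid C)}$ of $\Phi^{A\cup B\cup C}$. The second sampling step is the same for $\Phi$ and $\Theta$, so it does not increase the distance.

Choose distinct $m_1,m_2\in S$, and let $L_i$ be the set of scales with degrees in $S\setminus\{m_i\}$. Let $A_1$ be the part of $\Lambda$ of degree $m_1$. Choose a finite $C_1\subset L_1$ for which $\E_\pi\Ent_\Phi(A_1\mid C_1)$ is within $\delta^2$ of its infimum over all finite subsets of $L_1$. Let $A_2$ be the part of $C_1$ of degree $m_2$, and choose $C_2\subset L_2$ for $A_2$ in the same way. Then
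\begin{equation}\label{eq-pin}
\E_\pi\Inf_\Phi(A_i;B\mid C_i)\le\delta^2\qquad\text{for $i=1,2$ and every finite }B\subset L_i .
\end{equation}
Put $R=A_2\cup C_2$.

Given $d$, let $\theta=\theta_{\lambda^{-m_2},\lambda}$ with $\lambda^{m_1-m_2}=d$. This map fixes the scales of degree $m_2$ and multiplies those of degree $m_1$ by $d$. Define
\[B_1=d(\Lambda\setminus A_1)\subset L_1,\qquad B_2=\theta(A_1\cup C_1)\setminus A_2\subset L_2,\]
so that $d\Lambda=\theta A_1\cup B_1$ and $\theta A_1\cup\theta C_1=A_2\cup B_2$. Let
\[g_d=\sqrt{\Inf_\Phi(\theta A_1;B_1\mid\theta C_1)}+\sqrt{\Inf_\Phi(A_2;B_2\mid C_2)}.\]
These functions are continuous, and they are bounded in terms of $|A_1|$, $|A_2|$, and $|\Sigma|$. By~\eqref{eq-pin}, the $D$-invariance of $\pi$, and Jensen's inequality, $\E_\pi g_d\le2\delta$.

As $z\in X_p$, the distributions $\Phi_y$ and $\Phi_{y'}$ agree on every finite subset of $L_1$ and on every finite subset of $L_2$. We apply~\eqref{eq-glue} first with $(A,B,C)=(\theta A_1,B_1,\theta C_1)$ and then with $(A,B,C)=(A_2,B_2,C_2)$, and we obtain the required inequality.
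\end{proof}

Next we need two results from ergodic theory. Let $T_1,\dots,T_q$ be commuting invertible measure-preserving transformations of a standard probability space, and let $A$ be a measurable set. Then the averages
\[\frac1{|J|}\sum_{d\in J}\prod_{i=1}^q1_A\circ T_i^d\]
over intervals $J\subset\Z$ converge in $L^2$ as $|J|\to\infty$, to a limit that does not depend on the intervals. This is the theorem of Tao~\cite{Tao08} in the form proved by Austin~\cite[Theorem~1.1]{Austin}. If $A$ has positive measure, then the limit has positive integral by the theorem of Furstenberg and Katznelson~\cite{FK78}.

For $h\in K$, let $T^h$ be the translation given by $(T^hz)_y=z_{y+h}$. Put $J_r=\{r^2,\dots,r^2+r-1\}$.

\begin{lemma}\label{lem-rec}
Let $\mu$ be a $\Gamma$-invariant probability measure on $X_p$, let $Y\subset K$ be finite and nonempty, and let $\delta>0$. Let $\mathcal P$ be a finite Borel partition of $X_p$, and let $\psi_r\colon X_p\to\R^q$, $r\in\mathbb N$, be uniformly bounded Borel functions. For infinitely many $r$ there is a probability measure $\nu_r$ on pairs $(z,d)\in X_p\times J_r$ with the following properties.
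\begin{enumerate}[label=(\roman*)]
\item The density of $\nu_r$ with respect to the product of $\mu$ and the uniform measure is bounded independently of $r$.
\item Almost surely, all the points $T^{dy}z$ with $y\in Y$ lie in one cell of $\mathcal P$.
\item For each $y\in Y$, the vectors $\E_{\nu_r}\psi_r(T^{dy}z)$ and $\E_\mu\psi_r$ differ by at most $\delta$ in every coordinate.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a subsequence along which $\psi_r$ converges weakly in $L^2(\mu)$ to a bounded function $\psi$. Refine $\mathcal P$ so that each coordinate of $\psi$ varies by at most $\delta/2$ on each cell. For a cell $A$ of positive measure and for $y\in Y$, the functions
\[F_r^{A,y}=\frac1r\sum_{d\in J_r}\prod_{y'\in Y}1_A\circ T^{d(y'-y)}\]
converge in $L^2(\mu)$ to a nonnegative function $F^{A,y}$ that is supported on $A$ and has positive integral.

Define $\nu_r$ as follows. Choose a cell $A$ with probability $\mu(A)$, and then condition the product measure on the event that $T^{dy}z\in A$ for all $y\in Y$. This event has probability $\E_\mu F_r^{A,y}$, which tends to a positive limit. This proves (i) and (ii). Since $\psi_r$ converges weakly and $F_r^{A,y}$ converges in norm,
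\[\E_{\nu_r}\psi_r(T^{dy}z)=\sum_A\mu(A)\frac{\E_\mu[\psi_rF_r^{A,y}]}{\E_\mu F_r^{A,y}}\longrightarrow\sum_A\mu(A)\frac{\E_\mu[\psi F^{A,y}]}{\E_\mu F^{A,y}}.\]
The last fraction is an average of values of $\psi$ on $A$. So in every coordinate the limit is within $\delta/2$ of $\E_\mu\psi=\lim\E_\mu\psi_r$, which proves (iii).
\end{proof}

\begin{lemma}\label{lem-step}
For every $p\ge1$ there is a $\Gamma$-invariant probability measure on $X_p$ with marginal $\pi$.
\end{lemma}

\begin{proof}
The case $p=1$ is Lemma~\ref{lem-start}. Let $\mu$ be such a measure on $X_p$. The probability measures on $X_{p+1}$ under which every $z_y$ has distribution $\pi$ form a compact convex $\Gamma$-invariant set. By amenability, it is enough to show that this set is nonempty.

Fix $\delta>0$, a finite $Y\subset K$, finitely many continuous functions $\psi\colon Z\to\R$, and finitely many sets $\Lambda$ with exactly $p+1$ degrees each. By compactness, it is enough to find a probability measure $\mu'$ on $X_p$ such that
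\begin{equation}\label{eq-goal}
|\E_{\mu'}\psi(z_y)-\E_\pi\psi|\le2\delta\qquad\text{and}\qquad\E_{\mu'}\|\Phi_y^\Lambda-\Phi_{y'}^\Lambda\|\le8\delta
\end{equation}
for all chosen $\psi$ and $\Lambda$ and all $y,y'\in Y$. In the second inequality we assume that $\deg(y-y')$ is below all degrees in $\Lambda$.

For each $\Lambda$ take $R$ and $g_d$ from Lemma~\ref{lem-pin}. Choose $\mathcal P$ so that each of the distributions $\Phi_0^R$ varies by at most $\delta$ on each cell. Let $\psi_r(z)$ list all the values $\psi((z_0)^{r^2})$ and $g_{r^2}(z_0)$. Take $\nu_r$ from Lemma~\ref{lem-rec}, and let $\mu'$ be the distribution of $z^d$ for $(z,d)$ drawn from $\nu_r$. Recall that $(z^d)_y=(z_{dy})^d$.

For $d\in J_r$ we have $d/r^2\to1$. By Lemma~\ref{lem-start}\ref{it-cont} and the $D$-invariance of $\pi$, replacing $(z_{dy})^d$ by $(z_{dy})^{r^2}$ changes any fixed continuous function of this profile by $o(1)$ in $L^1$ of the product measure. By Lemma~\ref{lem-rec}(i), the same is true in $L^1(\nu_r)$.

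After this replacement, Lemma~\ref{lem-rec}(iii) bounds the first expression in~\eqref{eq-goal} by $\delta+o(1)$. By Lemma~\ref{lem-pin}, the second one is at most
\[\E_{\nu_r}\Bigl[\|\Phi^R_{dy}-\Phi^R_{dy'}\|+g_{r^2}(z_{dy})+g_{r^2}(z_{dy'})\Bigr]+o(1)\le\delta+3\delta+3\delta+o(1),\]
where we used parts (ii) and (iii) of Lemma~\ref{lem-rec}. Thus \eqref{eq-goal} holds for large $r$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-stable}}

A point $z\in Z^K$ defines a random coloring of $\binom Y2$ as follows. For each $u\in Y$, sample $\sigma^u$ from $\Phi_u$ independently. Then color each pair $u<v$ independently according to the distribution $U(\sigma^u_s,\sigma^v_s)$, where $s$ is the leading term of $v-u$.

\begin{lemma}\label{lem-count}
There is $c_0>0$, depending only on $Y$, $N$, and $k$, such that for every $z\in X_{N+1}$ this random coloring is stable with probability at least $c_0$.
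\end{lemma}

\begin{proof}
By~\eqref{eq-smooth}, the coordinates of degree at least $m$ have the same joint distribution at all points of an $m$-cluster. In the \emph{$(m,q)$-experiment}, we take $q$ independent samples from this distribution for each $m$-cluster that meets $Y$, and we color the pairs of samples from different clusters by the rule above. The level and the scale of such a pair depend only on its two clusters, so stability of the outcome is well defined. We show by downward induction on $m$ that the outcome is stable with probability at least some $c(m,q)>0$ that is independent of $z$ and of the model. Then $c_0=c(0,1)$ is as required.

For $m=N+1$ there is nothing to color. Let $m\le N$. By repeated use of the bipartite Ramsey theorem, there is $q'$ with the following property. In every $k$-edge-coloring of a complete multipartite graph with at most $|Y|$ parts of size $q'$, one can select $q$ vertices from each part so that the edges between any two selected sets have one color.

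In the $(m,q')$-experiment, the pairs of level above $m$ are distributed as in a part of the $(m+1,|Y|q')$-experiment. So their coloring is stable with probability at least $c(m+1,|Y|q')$. When this happens, some selection of $q$ samples from each $m$-cluster is colored stably at all levels. Each fixed selection is distributed as the $(m,q)$-experiment, so we may take $c(m,q)=c(m+1,|Y|q')\binom{q'}{q}^{-|Y|}$.
\end{proof}

Since $c_0$ does not depend on the model, we may carry out the construction with $\eps$ so small that $k^{|Y|^2}|Y|^2\eps<c_0/2$. By Lemma~\ref{lem-step} and Lemma~\ref{lem-start}\ref{it-err}, some $z\in X_{N+1}$ satisfies $\sum_{u<v}\e_u(v-u)\le|Y|^2\eps$, where the sum is over $u,v\in Y$. Take a frame with $w\ge1$, with $t$ large and $w/b$ small, whose point is close to $z$. Choose $\xi_u\in I_u$ for $u\in Y$ uniformly and independently.

If the pairs $u<v$ are colored randomly according to $G_{bs(t)}(\xi_u,\xi_v)$, where $s$ is the leading term of $v-u$, then by Lemma~\ref{lem-count} and continuity the result is stable with probability at least $c_0-o(1)$. Now replace $G$ by $W$ one pair at a time. The probability of any given coloring is the expectation of a product with one factor for each pair. When all variables other than $\xi_u$ and $\xi_v$ are fixed, the factors of the other pairs form a product of a $[0,1]$-valued function of $\xi_u$ and a $[0,1]$-valued function of $\xi_v$. So the replacement at $\{u,v\}$ changes this probability by at most the cut norm $\e_u(v-u)+o(1)$.

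There are at most $k^{|Y|^2}$ colorings. Hence the coloring given by $W$ is stable with probability at least $c_0/2-o(1)>0$. For such an outcome, the integers $x_u=\lfloor\xi_u\rfloor\in I_u$ have all the required properties. This proves Proposition~\ref{prop-stable}, and with it Theorem~\ref{thm-line}.\qed

%=====================================================================
\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

We may assume $n\ge3$. We use standard facts about real closed fields; see~\cite{BCR}. The set of shadows of $Q$ is open, it is invariant under increasing affine maps of the line, and it is semialgebraic by the Tarski--Seidenberg theorem. A quantifier-free formula for it defines shadows over any real closed extension of $\R$, and the first two properties remain true there.

Let $\PP$ be the real closed field of Puiseux series $\sum_{i\le i_0}c_it^{i/q}$ with real coefficients, in which $t$ is infinitely large. A semialgebraic condition holds for all large real $t$ if and only if it holds for the element $t\in\PP$.

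\subsection{Sufficiency}

Suppose that a binary sequence $(f_i)$ gives a shadow for all large $t$. Then it is a shadow over $\PP$. By openness, there is $\ell\in\mathbb N$ such that it remains a shadow when each entry is changed by at most $t^{-\ell}$. So for all large real $t$, every tuple whose entries are within $1$ of those of $(t^\ell f_i(t))$ is a shadow. The sequence $(t^\ell f_i)$ is binary. By Theorem~\ref{thm-line} and affine invariance, every finite coloring of $\binom\R2$ has a monochromatic shadow. Thus $Q$ is Ramsey by Theorem~\ref{thm-shadow}.

\subsection{Necessity}

For $f_1<\dots<f_n$ in $\PP$, we call the numbers $\deg(f_j-f_i)$ the \emph{levels}. For a level $m$, let $V_m$ be the space of sums $\sum\alpha_if_i$ with real coefficients such that $\sum\alpha_i=0$ and such that $\alpha_i=0$ unless $\deg(f_j-f_i)=m$ for some $j>i$. The tuple is \emph{balanced} if
\begin{enumerate}[label=(\Alph*)]
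\item every difference $f_j-f_i$ with $i<j$ has leading coefficient $1$, and
\item for every level $m$, no element of $V_m$ has degree $m$.
\end{enumerate}
The two lemmas below finish the proof. Colorings by distance already appear in~\cite{NV94}, and coloring by residues modulo~$1$ is a classical way to exclude inhomogeneous linear relations; compare~\cite{EGMRSS}.

\begin{lemma}\label{lem-balanced}
If $Q$ is Ramsey, then it has a balanced shadow over $\PP$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm-shadow}, each finite partition of $\binom\R2$ has a monochromatic shadow. These partitions are directed by refinement. Take the ultrapower ${}^*\R$ with respect to an ultrafilter on them that contains all final segments. We obtain a shadow $x_1<\dots<x_n$ over ${}^*\R$ that is monochromatic in the extension of every finite coloring.

For a real function $F(x,y)$ and a pair $e=\{i,j\}$ with $i<j$, put $F_e=F(x_i,x_j)$. Coloring pairs by the approximate value of $F$ modulo $1$ shows that each $F_e-F_{e'}$ is infinitely close to an element of ${}^*\Z$. Consequently, for reals $\alpha_e$ with $\sum\alpha_e=0$,
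\begin{equation}\label{eq-inf}
\text{if $\textstyle\sum_e\alpha_eF_e$ is finite, then it is infinitesimal.}
\end{equation}
Indeed, suppose that its standard part is $\sigma\ne0$. Applying the observation to each of the functions $\alpha_eF/(2\sigma)$ shows that $1/2$ is infinitely close to ${}^*\Z$, which is absurd.

Write $u\asymp v$ if $u/v$ is finite and not infinitesimal, and $u\sim v$ if $u/v-1$ is infinitesimal. Put $d_e=x_j-x_i$. Statement~\eqref{eq-inf} for $F=\log(y-x)$ gives the following.
\begin{enumerate}
\item[(A$'$)] If $\sum\alpha_e=0$ and $\prod d_e^{\alpha_e}\asymp1$, then $\prod d_e^{\alpha_e}\sim1$.
\end{enumerate}
Call $e$ and $e'$ equivalent if $d_e\asymp d_{e'}$. Statement~\eqref{eq-inf} for $F=\lfloor\log_2(y-x)\rfloor$ shows that $\lfloor\log_2d_e\rfloor$ is constant on each equivalence class $\mathcal E$. Let $V_{\mathcal E}$ be the space of real linear forms that involve only the smaller elements of the pairs in $\mathcal E$ and whose coefficients sum to zero. Statement~\eqref{eq-inf} for $F=x/2^{\lfloor\log_2(y-x)\rfloor}$ now gives the following.
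\begin{enumerate}
\item[(B$'$)] If $u\in V_{\mathcal E}$ and $e\in\mathcal E$, then $u(x_1,\dots,x_n)\not\asymp d_e$.
\end{enumerate}
Both properties survive scaling. We scale so that $x_2-x_1=1$, after which (A$'$) holds without the condition $\sum\alpha_e=0$.

It remains to move the tuple to $\PP$. By Gaussian elimination, each $V_{\mathcal E}$ has a basis whose values at $x$ are zero or pairwise inequivalent under $\asymp$. Let $\mathcal B$ consist of these bases and the forms $d_e$.

Let $\mathbb K$ be the real closure of $\R(x_1,\dots,x_n)$ in ${}^*\R$. The group $\mathbb K_{>0}/{\asymp}$ is a vector space over $\Q$ whose dimension is at most the transcendence degree. It is nontrivial, since otherwise (A$'$) would force all $d_e\sim1$, which is impossible for $n\ge3$. Choose a basis $\rho=(\rho_1,\dots,\rho_r)$ that extends a maximal independent set of the $d_e$. For each $u\in\mathcal B$ with $u(x)\ne0$, we then have $u(x)\sim c_u\rho^{\alpha_u}$ with $c_u\in\R\setminus\{0\}$ and $\alpha_u\in\Q^r$. By (A$'$), $c_u=1$ for the forms $d_e$. Choose an infinitesimal monomial $\rho^{\alpha_0}$ so that, for all these $u$,
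\begin{equation}\label{eq-approx}
|u(x)/(c_u\rho^{\alpha_u})-1|\le\rho^{\alpha_0}.
\end{equation}

Consider the following statement about a positive vector $\rho$: there is a shadow that satisfies~\eqref{eq-approx} and annihilates the remaining forms of $\mathcal B$. It is equivalent to a Boolean combination of sign conditions on finitely many real polynomials in $\rho$. At our vector $\rho$, distinct monomials are inequivalent under $\asymp$, so each of these polynomials has the sign of its dominant term.

Collect the exponent vectors of these polynomials, together with $0$, $\alpha_0$, and all $\alpha_u$. There is $\nu\in\Z^r$ such that $\alpha\mapsto\alpha\cdot\nu$ orders them as $\alpha\mapsto\rho^\alpha$ does. Indeed, this is a finite system of strict homogeneous linear inequalities with rational coefficients, and $(\log\rho_i)_i$ solves it over ${}^*\R$.

The statement therefore holds in $\PP$ for $(t^{\nu_1},\dots,t^{\nu_r})$. It yields a shadow $f$ over $\PP$ such that each $u(f)$ with $u\in\mathcal B$ is zero or has leading term $c_ut^{\alpha_u\cdot\nu}$. This gives (A). The levels correspond to the classes $\mathcal E$. By (B$'$), each $V_m$ is spanned by elements whose degrees are distinct and different from $m$, which gives (B).
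\end{proof}

\begin{lemma}\label{lem-binary}
If $Q$ has a balanced shadow over $\PP$, then some binary sequence is a shadow of $Q$ over $\PP$.
\end{lemma}

\begin{proof}
Substituting a positive infinite element of $\PP$ for $t$ preserves signs, and hence it preserves shadows. After substituting a power of $t$ and scaling by a power of $t$, we may assume that the balanced shadow $(f_i)$ has only integer exponents and that all levels are nonnegative. We look for a further substitution that removes the coefficient of $t^m$ from all of $V_m$, for every level $m$.

For each level $m$, choose a basis of $V_m$ whose elements have distinct degrees and leading coefficient $1$. By (B), none has degree $m$. List all pairs $(g_\iota,m_\iota)$ in which $g_\iota$ is a basis element of $V_{m_\iota}$ of degree $q_\iota>m_\iota$, and call $e_\iota=q_\iota-m_\iota$ the \emph{gap}. Pairs with the same gap have distinct positive degrees $q_\iota$. Choose distinct odd primes $p_\iota$ that are larger than all gaps, and put
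\[T=t\exp\Bigl(\sum_\iota c_\iota t^{-e_\iota/p_\iota}\Bigr)\in\PP,\]
with reals $c_\iota$ to be determined.

A sum $\sum j_\iota e_\iota/p_\iota$ with integers $j_\iota$ is an integer only if $p_\iota$ divides $j_\iota$ for every $\iota$. So for $q\in\Z$, the terms of $T^q$ with integer exponents add up to
\[t^q\prod_\iota\sum_{j\ge0}\frac{(qc_\iota)^{jp_\iota}}{(jp_\iota)!}\,t^{-je_\iota}.\]
Hence the coefficient of $t^{m_\kappa}$ in $g_\kappa(T)$ equals
\[\sum_{\iota:\,e_\iota=e_\kappa}q_\kappa^{p_\iota}\,\frac{c_\iota^{p_\iota}}{p_\iota!}+\bigl(\text{a polynomial in those $c_\iota$ with $e_\iota<e_\kappa$}\bigr).\]
For each gap, the square matrix $(q_\kappa^{p_\iota})$ is nonsingular by Descartes' rule of signs, and $c_\iota^{p_\iota}$ can be any real number because $p_\iota$ is odd. Going through the gaps in increasing order, we can thus make all these coefficients zero.

The substitution of $T$ preserves leading terms. So the coefficient of $t^m$ in $g(T)$ now vanishes for every $g\in V_m$. In other words, all $f_i(T)$ for which $i$ is the smaller index of a pair of level $m$ have the same coefficient $a_m$ at $t^m$. Subtract $\sum_ma_mt^m$ from every entry. By (A), every pair $i<j$ of level $m$ then has coefficients $0$ and $1$ at $t^m$.

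Finally, substitute a power of $t$ to make all exponents integers, multiply by $t^\ell$, and delete the terms with negative exponents. For large $\ell$ the result is a binary sequence, and it is still a shadow by openness.
\end{proof}

%=====================================================================
\section{Proofs of Corollaries~\ref{cor-count} and~\ref{cor-decide}}\label{sec-cor}

\begin{proof}[Proof of Corollary~\ref{cor-count}]
There are at most $n^{(4+o(1))n}$ labeled order types of size $n$~\cite{Alon}. An automorphism of an order type is determined by the image of one vertex of the convex hull, so each order type has at least $(n-1)!$ labelings. This gives the upper bound.

For the lower bound we adapt the usual method of placing points in the cells of a line arrangement~\cite{Alon,GP}. Let $n$ be large, let $r=\lfloor n/\log n\rfloor$, and let $t$ be a large real. For $i,j\in[r]$, the line through the points
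\[(t^{n(ri+1)},1)\qquad\text{and}\qquad(t^{-j},-t^{-nj})\]
meets the $x$-axis at $(1+o(1))t^{n(ri+1-j)}$ as $t\to\infty$. The numbers $ri+1-j$ run through $[r^2]$. So for $l\in[n-4r]$ and $q\in[r^2]$, the point $(t^{nq+l},0)$ lies to the right of exactly $q$ of these crossings. Around each such point, take a short vertical segment that misses all $r^2$ lines.

Add $2r$ points with $x$-coordinates $t^{-r-1},\dots,t^{-3r}$. Choose their $y$-coordinates generically and so small that the $\binom{2r}2\ge r^2$ lines they span cut each of the segments at distinct interior points. Perturb the $y$-coordinates so that all $4r$ points are in general position.

For each $l\in[n-4r]$, choose $q\in[r^2]$ and one of the at least $r^2$ pieces of the segment at $t^{nq+l}$, and put a generic point in this piece. The orientations of the triples formed by the new point and two of the first $4r$ points determine both choices. We obtain at least $r^{4(n-4r)}$ labeled order types, and hence at least $r^{4(n-4r)}/n!=n^{(3-o(1))n}$ order types.

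In each of these sets, the $x$-coordinates are powers of $t$ with distinct exponents from a fixed finite set. By the pigeonhole principle, the same collection of order types and exponents occurs for an unbounded set of values of $t$. Being a shadow is a semialgebraic condition, so these tuples of powers are shadows for all large $t$. After multiplication by $t^{3r}$ they are binary sequences, and Theorem~\ref{thm-main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-decide}]
By Section~\ref{sec-main}, $Q$ is Ramsey if and only if it has a balanced shadow over $\PP$. This is a first-order sentence, computable from the order type, about the valued field $\PP$ with its subfield $\R$ and its group of monomials $t^{\Q}$ distinguished.

Two henselian valued fields of residue characteristic zero, each equipped with a lift of the residue field and a cross-section of the value group, are elementarily equivalent whenever their residue fields and their value groups are~\cite[Theorem~5.1]{vdD}; see also~\cite{Kesting}. The theories of real closed fields and of nontrivial divisible ordered abelian groups are complete and recursively axiomatized. Hence so is the theory of $(\PP,\R,t^{\Q})$, and it is therefore decidable.
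\end{proof}

%=====================================================================
\section{Final remarks}\label{sec-final}

\subsection{Signatures and higher dimensions}

Section~\ref{sec-main} uses only that the shadows form an open semialgebraic set that is invariant under increasing affine maps. The map used in Section~\ref{sec-shadow} fixes $x$-coordinates. Therefore Theorems~\ref{thm-main} and~\ref{thm-shadow} also hold in the ordered setting of~\cite{BKLP}, where copies and shadows of $Q$ must respect the left-to-right order of its points.

They also hold for colorings of pairs and order types of sets in general position in $\R^d$, $d\ge2$, with shadows defined by the first coordinate. One only has to apply Gallai's theorem to affine maps $\R\to\R^{d-1}$.

\subsection{A fixed number of colors}

Theorem~\ref{thm-main} concerns all numbers of colors at once. For a single $k$, Theorem~\ref{thm-shadow} reduces the problem to the line, but we have no explicit criterion. The reason is that the colorings behind Lemma~\ref{lem-balanced} use a number of colors that may depend on $Q$.

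\begin{problem}
Is there $k_0$ such that every $(k_0,2)$-Ramsey point set is $(k,2)$-Ramsey for all $k$?
\end{problem}

Our proof of Theorem~\ref{thm-line} is infinitary and gives no useful bound on the size of the set $P$ that witnesses the Ramsey property. A finitary proof would be of interest.

\end{document}
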